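\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmnonnum}{Theorem}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem*{defnonnum}{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Monomial matrices and the Borel complexity of simple locally finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: Primary 03E15; Secondary 20F50, 20E32.}
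\footnotetext{\emph{Key words and phrases}: Borel reducibility, simple locally finite group, wreath product, centralizer.}
\renewcommand{\thefootnote}{\arabic{footnote}}

\begin{abstract}
We give a short proof of Robert's theorem that isomorphism of countable simple locally finite groups is universal among orbit equivalence relations of Borel $S_\infty$-actions. A graph is sent to an increasing union of finite groups of monomial matrices, and is read back from the centralizer of an element of order $5$.
\end{abstract}

\section{Introduction}

To show that a class of groups is hard to classify, one usually stores an arbitrary graph in a group of the class and retrieves it from normal subgroups and quotients. A simple group offers nothing of the kind, but its centralizers may have large quotients. In this article we store the graph there. The framework is that of Borel reducibility, for which \cite{BK} and \cite{Gao} are standard references.

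\begin{defnonnum}
A \emph{Borel reduction} of an equivalence relation to another, both on standard Borel spaces, is a Borel map under which two points have equivalent images exactly when they are equivalent. The orbit equivalence relation of a Borel action of $S_\infty=\Sym(\N)$ on a standard Borel space is \emph{$S_\infty$-universal} if every such relation admits a Borel reduction to it.
\end{defnonnum}

Any two $S_\infty$-universal relations reduce to each other. The basic example is the only result of descriptive set theory that we use.

\begin{thmnonnum}[\cite{FS}, \cite{BK}; see also \cite{Gao}, Theorem 13.1.2]
Isomorphism of graphs with vertex set $\N$ is $S_\infty$-universal.
\end{thmnonnum}

Our purpose is to deduce from it the following theorem.

\begin{thmnonnum}[Robert \cite{Rob}]
Isomorphism of countable simple locally finite groups is $S_\infty$-universal.
\end{thmnonnum}

Robert's groups come from minimal homeomorphisms of the Cantor space. He shows that they are complete invariants for strong orbit equivalence, using a theorem of Krieger \cite{Kr} and a reconstruction theorem from \cite{Fr}, and reproving a result of Giordano, Putnam and Skau \cite{GPS} on the way. He then applies Melleray's theorem that strong orbit equivalence is $S_\infty$-universal \cite{Mel}, which in turn rests on the theorem of Camerlo and Gao on Boolean algebras \cite{CG}.

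The proof below needs none of these results. From finite group theory it takes only Sylow's theorem and the simplicity of $\GL_3(\F_2)$ and of $\Alt(d)$ for $d\geq5$. We first encode a graph in a union $A=\bigcup_n A_n$ of finite perfect groups of order prime to $5$. We then form the direct limit $\Gamma$ of wreath products $A_n\wr\Alt(d_n)$ along embeddings
\[
x\longmapsto\begin{pmatrix}x&0\\0&\rho(x)\end{pmatrix},
\]
where $\rho$ is a multiple of the regular representation. The block $\rho(x)$ makes $\Gamma$ simple. It also creates no new fixed points, so a permutation matrix of order $5$ which fixes a single index does so at every stage. The entry at that index then defines a homomorphism from its centralizer onto $A$.

Several ingredients have a history. Iterating regular representations, and exploiting their uniqueness up to conjugacy, goes back to P.~Hall's universal group \cite{Hall}. The comparison of direct limits in Proposition \ref{prop:towers} is the intertwining argument familiar from AF algebras \cite{Ell}. Meierfrankenfeld \cite{Mei} used wreath products to build simple locally finite groups with controlled centralizers. Mekler \cite{Mek} encoded graphs in nilpotent locally finite groups; we use another encoding because we want perfect groups. The closest reduction we know is that of Gao and Li \cite{GL} for omnigenous groups. Their connecting maps likewise keep one coordinate unchanged and add a faithful copy of the previous stage, but the encoding group is a quotient of their limit, which is therefore not simple.

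Section \ref{sec:prelim} contains the facts on monomial matrices and the construction of $A$. The group $\Gamma$ is built in section \ref{sec:group}. In section \ref{sec:borel} we recover $A$ from $\Gamma$ and conclude.

\section{Preliminaries}\label{sec:prelim}

A \emph{graph} is a symmetric irreflexive relation $E$ on $\N=\{0,1,\ldots\}$. We write $D(G)$ for the commutator subgroup of $G$ and $C_G(y)$ for the centralizer of $y$. A group $G$ is \emph{perfect} if $D(G)=G$; this includes the trivial group.

\subsection{Monomial matrices}

For a finite group $A$, let $W(A,d)=A\wr\Sym(d)$ be the group of $d\times d$ matrices with exactly one nonzero entry in each row and each column, these entries lying in $A$. Such a matrix is uniquely the product of a diagonal matrix and a permutation matrix. Its \emph{parity} is that of the permutation, and $W^+(A,d)$ denotes the subgroup of even matrices.

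Let a matrix $x$ act on $A\times\{1,\ldots,d\}$ by $(a,j)\mapsto(x_{ij}a,i)$, where $x_{ij}$ is the nonzero entry of column $j$. This identifies $W(A,d)$ with the group of all permutations of that set which commute with right multiplication by $A$. In particular, $|W(A,d)|$ divides $(|A|d)!$.

\begin{lemma}\label{lem:normal}
Let $A$ be perfect and $d\geq5$. A normal subgroup of $W^+(A,d)$ which contains a non-diagonal matrix is the whole group. Consequently $W^+(A,d)$ is generated by elements of order $5$, and it equals $D(W(A,d))$.
\end{lemma}

\begin{proof}
Let $N$ be normal, and let $x\in N$ have a permutation sending $i$ to $j\neq i$. Write $A^{(i)}$ for the copy of $A$ in the $i$-th diagonal position. Since $xA^{(i)}x^{-1}=A^{(j)}$, these two subgroups have the same image modulo $N$. They commute with each other, so this image is abelian, and hence trivial because $A$ is perfect. Thus $N$ contains $A^{(i)}$ and its conjugates, and so all diagonal matrices. As $\Alt(d)$ is simple, $N=W^+(A,d)$.

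This applies to the subgroup generated by the elements of order $5$ and to the commutator subgroup, both of which contain $\Alt(d)$. So $W^+(A,d)$ is perfect; having index $2$ in $W(A,d)$, it equals $D(W(A,d))$.
\end{proof}

\begin{deff}
Let $A\leq B$ be finite groups and $d<e$. A \emph{standard embedding} $W(A,d)\to W(B,e)$ is a homomorphism of the form $x\mapsto\diag(x,\rho(x))$ such that, for $x\neq1$, all diagonal entries of $\rho(x)$ are zero.
\end{deff}

A composition of standard embeddings is clearly standard.

\begin{lemma}\label{lem:standard}
Let $A\leq B$ and $d<e$ be as above, and put $H=W(A,d)$.
\begin{enumerate}[(i)]
\item If $|H|$ divides $e-d$, there is a standard embedding $H\to W(B,e)$ which sends permutation matrices to permutation matrices.
\item Any two standard embeddings $H\to W(B,e)$ are conjugate by an element of $W(B,e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
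For (i), let $\rho$ be the sum of $(e-d)/|H|$ copies of the regular representation of $H$ by permutation matrices.

For (ii), let $\rho$ and $\rho'$ be the lower blocks of the two embeddings. The group $H\times B$ acts on $X=B\times\{1,\ldots,e-d\}$ by $(x,b)\cdot\xi=\rho(x)(\xi)\,b^{-1}$. This action is free: if $(x,b)$ fixes a point, then $\rho(x)$ has a nonzero diagonal entry, so $x=1$, and then $b=1$. In the same way $\rho'$ defines a free action. Two free actions of a group on a finite set are conjugate, so some permutation $c$ of $X$ commutes with $B$ and conjugates $\rho$ to $\rho'$. Then $c\in W(B,e-d)$, and $\diag(1,c)$ is the required element.
\end{proof}

\subsection{A perfect group which encodes a graph}

Let $S=\GL_3(\F_2)$, a simple group of order $168=2^3\cdot3\cdot7$, and let $M$ be the additive group of $3\times3$ matrices over $\F_2$. Given a graph $E$ and a set $V\subseteq\N$, take copies $S_v$ of $S$ and $M_{v,w}$ of $M$, and put
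\[
P_V=\bigoplus_{v\in V}S_v,\qquad R_V=\bigoplus_{(v,w)\in E\cap V^2}M_{v,w},\qquad A_V=R_V\rtimes P_V,
\]
the action being $(s\cdot r)_{v,w}=s_v\,r_{v,w}\,s_w^{-1}$. The infinite group $A^E:=A_\N$ is the directed union of its subgroups $A_V$ with $V$ finite.

\begin{lemma}\label{lem:code}
\begin{enumerate}[(i)]
\item If $V$ has $n$ elements, then $A_V$ is perfect, and its order is prime to $5$ and at most $2^{9n^2}$.
\item If $A^E\cong A^{E'}$, then $E\cong E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is $s\in S$ with $s-1$ invertible, for instance the companion matrix of $t^3+t+1$. The maps $r\mapsto sr-r$ and $r\mapsto rs^{-1}-r$ are then onto $M$, so that
\begin{equation}\label{eq:comm}
[M_{v,w},S_u]=\begin{cases}M_{v,w}&\text{if }u\in\{v,w\},\\0&\text{otherwise.}\end{cases}
\end{equation}
Hence $[R_V,P_V]=R_V$. Since $P_V$ is perfect, so is $A_V$. Its order is $168^n\,2^{9l}$ with $l\leq n(n-1)$, which proves (i).

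Put $R=R_\N$ and $P=P_\N$. The group $P$ is a direct sum of non-abelian simple groups. So it has no nontrivial abelian normal subgroup, and its minimal normal subgroups are the $S_v$. Therefore $R$ is the largest abelian normal subgroup of $A^E$, and the vertices correspond to the minimal normal subgroups of $A^E/R=P$. This quotient acts on $R$ by conjugation, and by \eqref{eq:comm} two distinct vertices $v,w$ are adjacent exactly when $[[R,S_v],S_w]\neq0$. This describes the graph in terms of the abstract group $A^E$, and (ii) follows.
\end{proof}

\section{A simple locally finite group built from a graph}\label{sec:group}

We use the same matrix sizes for all graphs:
\[
d_0=6,\qquad d_{n+1}=d_n+\bigl(2^{9n^2}d_n\bigr)!\,.
\]
Note that $d_n\equiv1\pmod 5$ for all $n$. Fix a graph $E$. For a set $V\subseteq\N$ with $n$ elements, put $W_V=W(A_V,d_n)$. The order of $W_V$ divides $(|A_V|d_n)!$, and hence divides $d_{j+1}-d_j$ for every $j\geq n$. So Lemma \ref{lem:standard}(i) provides a standard embedding $W_V\to W_{V'}$ whenever $V\subsetneq V'$ are finite.

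\begin{deff}
A \emph{tower} for $E$ consists of finite sets $V_0\subsetneq V_1\subsetneq\cdots$ with union $\N$, together with standard embeddings $W_{V_i}\to W_{V_{i+1}}$.
\end{deff}

\begin{prop}\label{prop:towers}
All towers for $E$ have isomorphic direct limits.
\end{prop}

\begin{proof}
Suppose first that two towers have the same sets $V_i$, with embeddings $f_i$ and $g_i$. Let $\theta_0$ be the identity of $W_{V_0}$. Given an inner automorphism $\theta_i$ of $W_{V_i}$, the map $g_i\theta_i$ is conjugate to $g_i$, and so to $f_i$ by Lemma \ref{lem:standard}(ii). Thus there is an inner automorphism $\theta_{i+1}$ of $W_{V_{i+1}}$ with $\theta_{i+1}f_i=g_i\theta_i$. Together the $\theta_i$ give an isomorphism of the limits.

Given two arbitrary towers, form a third whose sets are taken alternately from the first and the second. Passing to a subsequence of a tower, with the composed embeddings, gives a tower with the same limit. The even terms of the third tower have the same sets as a subsequence of the first, and its odd terms have the same sets as a subsequence of the second. By the previous case, all three limits are isomorphic.
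\end{proof}

From now on we work with the tower given by $V_n=\{0,\ldots,n-1\}$ and by embeddings as in Lemma \ref{lem:standard}(i), which we treat as inclusions. We write $A_n$ and $W_n$ for $A_{V_n}$ and $W_{V_n}$. By Lemma \ref{lem:normal}, the group $\Gamma_n:=W^+(A_n,d_n)$ equals $D(W_n)$, so $\Gamma_n\leq\Gamma_{n+1}$. We set
\[
\Gamma^E=\bigcup_n\Gamma_n=D\Bigl(\bigcup_n W_n\Bigr),
\]
a countably infinite locally finite group.

\begin{prop}\label{prop:simple}
The group $\Gamma^E$ is simple. If $E\cong E'$, then $\Gamma^E\cong\Gamma^{E'}$.
\end{prop}

\begin{proof}
Let $N$ be a normal subgroup containing an element $x\neq1$, say $x\in\Gamma_n$. For every $m>n$, the matrix of $x$ in $\Gamma_m$ has a zero on its diagonal, so it is not a diagonal matrix. Lemma \ref{lem:normal} gives $\Gamma_m\leq N$, whence $N=\Gamma^E$.

An isomorphism from $E$ to $E'$ relabels the summands of $A^E$, and so turns a tower for $E$ into a tower for $E'$ with an isomorphic limit. Now apply Proposition \ref{prop:towers} and take commutator subgroups.
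\end{proof}

\section{Complexity of the isomorphism relation}\label{sec:borel}

\subsection{Centralizers of elements of order $5$}

Write $\Gamma=\Gamma^E$. For $y\in\Gamma$ of order $5$, let $N_y$ be the normal subgroup of $C_\Gamma(y)$ generated by its elements of order $5$, and put
\[
Q(y)=C_\Gamma(y)/N_y.
\]

\begin{prop}\label{prop:centralizer}
Each $Q(y)$ either has order at most $2$ or is isomorphic to $A^E$, and the second case occurs.
\end{prop}

\begin{proof}
Say $y\in\Gamma_{n_0}$. The permutation matrices form a subgroup of $W_{n_0}$ of index prime to $5$. By Sylow's theorem, $y$ is conjugate in $W_{n_0}$ to one of them. This conjugation induces an automorphism of $\Gamma$, so we may assume that $y$ is a permutation matrix.

It is then a permutation matrix in every $W_n$ with $n\geq n_0$. Since the embeddings are standard, it fixes the same $k$ indices in all of them. The other indices form $m=(d_n-k)/5$ cycles of length $5$. As $d_n\equiv1\pmod5$, either $k=1$ or $k\geq6$. In what follows $n$ is large enough that $m\geq5$.

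A monomial matrix commutes with $y$ exactly when its permutation commutes with $y$ and its diagonal part is constant on each cycle of $y$. Hence
\[
C_{W_n}(y)=\bigl(T\rtimes W(A_n,m)\bigr)\times W(A_n,k).
\]
Here $T\cong(\Z/5\Z)^m$ is generated by the $5$-cycles of $y$; the group $W(A_n,m)$ acts on these $m$ cycles, each entry being replaced by a scalar $5\times5$ block; and $W(A_n,k)$ acts on the fixed indices. The elements of $T$ are even and $5$ is odd, so an element $(tu,v)$ lies in $\Gamma_n$ exactly when $u$ and $v$ have the same parity. By Lemma \ref{lem:normal}, the subgroup
\[
K_n=T\rtimes W^+(A_n,m)
\]
of $C_{\Gamma_n}(y)$ is generated by elements of order $5$. Thus $K_n\leq N_y$.

Suppose that $k\geq6$. The same lemma gives $W^+(A_n,k)\leq N_y$, and $K_n\times W^+(A_n,k)$ has index $2$ in $C_{\Gamma_n}(y)$. So $Q(y)$ is an increasing union of groups of order at most $2$, and $|Q(y)|\leq2$.

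Suppose that $k=1$, and let $i$ be the fixed index. Then $C_{\Gamma_n}(y)=K_n\times A_n$, the projection onto $A_n$ being $x\mapsto x_{ii}$. Standard embeddings preserve this entry. The projections therefore combine into a surjective homomorphism $C_\Gamma(y)\to A^E$, whose kernel $\bigcup_nK_n$ lies in $N_y$. Conversely, $N_y$ lies in the kernel, since $A^E$ has no element of order $5$. So $Q(y)\cong A^E$.

Finally, a $5$-cycle in $\Gamma_0=\Alt(6)$ has $k=1$.
\end{proof}

Up to isomorphism, then, $A^E$ is the only infinite group of the form $Q(y)$, and so it is determined by the abstract group $\Gamma^E$. Combining this with Proposition \ref{prop:simple} and Lemma \ref{lem:code}(ii), we get
\begin{equation}\label{eq:chain}
E\cong E'\ \Longrightarrow\ \Gamma^E\cong\Gamma^{E'}\ \Longrightarrow\ A^E\cong A^{E'}\ \Longrightarrow\ E\cong E'.
\end{equation}

\subsection{The map $E\mapsto\Gamma^E$ is a Borel reduction}

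As usual, a countably infinite group is coded by its multiplication table, a point of $\N^{\N\times\N}$. The tables of simple locally finite groups form a Borel set $\mathcal S$. Indeed, besides the group axioms, one asks that each finite set lie in a finite subgroup, and that for every $x\neq1$ each element be a product of conjugates of $x^{\pm1}$; all these quantifiers range over countable sets. The group $S_\infty$ acts continuously on $\mathcal S$ by relabelling, and its orbits are the isomorphism classes. (Admitting finite simple groups would add a countable set with the trivial action, and would not affect what follows.)

It remains to place $\Gamma^E$ on the set $\N$. The embedding $W_n\to W_{n+1}$ involves only the restriction of $E$ to $V_{n+1}$. For each $n$ and each of the finitely many possible restrictions, choose this embedding and an ordering of $\Gamma_{n+1}\setminus\Gamma_n$ once and for all. Fix also an ordering of $\Gamma_0$. Number the elements of $\Gamma^E$ by listing $\Gamma_0$, then $\Gamma_1\setminus\Gamma_0$, and so on. Since $|\Gamma_n|>n$, the product of the elements numbered $i,j\leq n$ depends only on the restriction of $E$ to $V_n$.

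Thus $E\mapsto\Gamma^E$ is a continuous map from the space of graphs to $\mathcal S$, and by \eqref{eq:chain} it reduces graph isomorphism to isomorphism on $\mathcal S$. Graph isomorphism being $S_\infty$-universal, this completes the proof of Robert's theorem.

\begin{thm}
Isomorphism of countable simple locally finite groups is induced by a Borel action of $S_\infty$, and every orbit equivalence relation of a Borel $S_\infty$-action is Borel reducible to it.
\end{thm}

\begin{thebibliography}{GPS}

\bibitem[BK]{BK} H. Becker and A. S. Kechris, \emph{The Descriptive Set Theory of Polish Group Actions}, London Math. Soc. Lecture Note Ser. 232, Cambridge Univ. Press, 1996.

\bibitem[CG]{CG} R. Camerlo and S. Gao, \emph{The completeness of the isomorphism relation for countable Boolean algebras}, Trans. Amer. Math. Soc. 353 (2001), 491--518.

\bibitem[Ell]{Ell} G. A. Elliott, \emph{On the classification of inductive limits of sequences of semisimple finite-dimensional algebras}, J. Algebra 38 (1976), 29--44.

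\bibitem[Fr]{Fr} D. H. Fremlin, \emph{Measure Theory, Vol.~3: Measure Algebras}, Torres Fremlin, 2002.

\bibitem[FS]{FS} H. Friedman and L. Stanley, \emph{A Borel reducibility theory for classes of countable structures}, J. Symbolic Logic 54 (1989), 894--914.

\bibitem[Gao]{Gao} S. Gao, \emph{Invariant Descriptive Set Theory}, CRC Press, 2009.

\bibitem[GL]{GL} S. Gao and F. Li, \emph{On the isomorphism relation for omnigenous locally finite groups}, arXiv:2507.03907.

\bibitem[GPS]{GPS} T. Giordano, I. F. Putnam and C. F. Skau, \emph{Full groups of Cantor minimal systems}, Israel J. Math. 111 (1999), 285--320.

\bibitem[Hal]{Hall} P. Hall, \emph{Some constructions for locally finite groups}, J. London Math. Soc. 34 (1959), 305--319.

\bibitem[Kr]{Kr} W. Krieger, \emph{On a dimension for a class of homeomorphism groups}, Math. Ann. 252 (1980), 87--95.

\bibitem[Mei]{Mei} U. Meierfrankenfeld, \emph{A non-linear locally finite simple group with a $p$-group as centralizer}, Turkish J. Math. 31 (2007), suppl., 95--103.

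\bibitem[Mek]{Mek} A. H. Mekler, \emph{Stability of nilpotent groups of class 2 and prime exponent}, J. Symbolic Logic 46 (1981), 781--788.

\bibitem[Mel]{Mel} J. Melleray, \emph{Dynamical simplices and Borel complexity of orbit equivalence}, Israel J. Math. 236 (2020), 317--344.

\bibitem[Rob]{Rob} S. Robert, \emph{Strong orbit equivalence in Cantor dynamics and simple locally finite groups}, arXiv:2010.10287.

\end{thebibliography}

\end{document}
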